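\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{Subordination for free deconvolution by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the subordination theorem of Arizmendi, Tarrago
and Vargas for free additive deconvolution. The Cauchy--Schwarz inequality
shows that their iteration is a contraction for the Euclidean distance, with
ratio $8\sigma_1^2/(\Im z)^2$, where $\sigma_1^2$ is the variance of the noise.
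This ratio is less than one exactly on the half-plane of their theorem. The
proof gives an explicit rate of convergence and needs no moments of the
observed distribution. The same method yields their scalar multiplicative
theorem, and their operator valued additive theorem with the threshold
$4\sqrt2\sigma_1$ lowered to the optimal value $2\sqrt2\sigma_1$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Voiculescu \cite{Voi91}, it has been known that large
independent random matrices in generic position behave like free random
variables. The spectral distribution of their sum is then close to a free
additive convolution $\mu_1\boxplus\mu_2$, and that of their product to a free
multiplicative convolution $\mu_1\boxtimes\mu_2$. These measures rarely have
closed forms. They are usually computed through the subordination functions of
\cite{Voi93,Bi}, which Belinschi and Bercovici \cite{BB} obtained as limits of
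an iteration; see \cite{BMS} for the operator valued case.

Free deconvolution is the inverse problem. One knows the distribution $\mu_1$
of a noise and the distribution $\mu_3=\mu_1\boxplus\mu_2$ of a noisy
observation, and one looks for $\mu_2$. Arizmendi, Tarrago and Vargas
\cite{ATV} showed that an iteration solves this problem too, at a sufficient
distance from the real line. Their method was then applied to statistical
estimation in \cite{MNPRT,Ta}.

To state their theorem, put $\C_a=\{z\in\C:\Im z>a\}$ and $\C^+=\C_0$. For a
probability measure $\mu$ on $\R$ and $w\in\C^+$, put
$$G_\mu(w)=\int_\R\frac{d\mu(t)}{w-t},\qquad F_\mu(w)=\frac1{G_\mu(w)},\qquad
h_\mu(w)=w-F_\mu(w).$$
We write $F_j,h_j,\dots$ for the transforms of $\mu_j$, and $m_j,\sigma_j^2$
for its mean and variance. The following is \cite[Theorem 1.2]{ATV}, with the
moment assumption on $\mu_3$ removed and a rate of convergence added. All
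comparisons with \cite{ATV} refer to its arXiv version of November 2017.

\begin{theorem}\label{thm:add}
Let $\mu_1,\mu_3$ be probability measures on $\R$, with $\sigma_1^2<\infty$,
and let $c=2\sqrt2\sigma_1$. There is a unique pair of functions
$\omega_1,\omega_3:\C_c\to\C^+$ with the following properties, for all
$z\in\C_c$.
\begin{enumerate}
\item $\Im\omega_1(z)\ge\frac12\Im z$ and $\Im\omega_3(z)\ge\frac34\Im z$.
Also $\omega_j(iy)/(iy)\to1$ as $y\to\infty$, for $j=1,3$.
\item $F_1(\omega_1(z))=F_3(\omega_3(z))$. If $\mu_1\boxplus\mu_2=\mu_3$, the
common value is $F_2(z)$.
\item $\omega_1(z)-\omega_3(z)=F_3(\omega_3(z))-z$.
\item Let $\tilde h_3(w)=w+F_3(w)$ and $T_z(w)=z+h_1(\tilde h_3(w)-z)$. If
$\Im w\ge\frac34\Im z$, the iterates $T_z^{\circ n}(w)$ are defined and converge
to $\omega_3(z)$, with
$$|T_z^{\circ n}(w)-\omega_3(z)|\le
\Big(\frac{8\sigma_1^2}{(\Im z)^2}\Big)^n|w-\omega_3(z)|.$$
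\end{enumerate}
Both functions are analytic.
\end{theorem}

The proof in \cite{ATV} applies the Denjoy--Wolff theorem to $T_z$, after which
a boundary limit has to be ruled out. It takes the analyticity of the fixed
point from a theorem of \cite{BB}, its estimate on $h_1$ from the Jacobi
expansion, and the inverses of the $F_j$ from a lemma of Maassen \cite{Maa}.
Ma\"ida, Nguyen, Pham Ngoc, Rivoirard and Tran \cite{MNPRT} follow the same
plan for semicircular noise, where explicit formulas let them replace
$2\sqrt2$ by $2$. Tarrago \cite{Ta} remarks that the iteration contracts the
hyperbolic distance.

We keep the map $T_z$ and its invariant half-plane from \cite{ATV}. The new
point is that $|T_z'|\le8\sigma_1^2/(\Im z)^2$ on the whole of this half-plane.
The derivative of $\tilde h_3$ may be very large, but only where
$\Im\tilde h_3$ is large, and there the derivative of $h_1$ is small enough to
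compensate. Existence, uniqueness, convergence and analyticity then all come
from Banach's fixed point theorem. The only fact from free probability that we
use is the definition of $\boxplus$ by the Voiculescu transform. The constant
$2\sqrt2$ cannot be lowered in general (Remark \ref{rem:sharp}).

As in \cite[Theorem 1.3]{ATV}, it follows that a deconvolution always exists
after smoothing by a Cauchy distribution. Again $\mu_3$ is arbitrary.

\begin{theorem}\label{thm:cauchy}
In the setting of Theorem \ref{thm:add}, there is a probability measure
$\tilde\mu$ such that $F_{\tilde\mu}(z)=F_3(\omega_3(z+ic))$ on $\C^+$. It
satisfies $\mu_1\boxplus\tilde\mu=\mu_3\boxplus\mathcal C_c$, where
$\mathcal C_c$ is the centered Cauchy distribution of parameter $c$.
\end{theorem}

The contraction principle also handles multiplicative deconvolution. The next
statement recovers \cite[Theorem 1.4]{ATV} with three moments of $\mu_1$
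instead of four. Its constant $K$ is at most the bound given there, and the
range of $\omega_1$ is corrected (Remark \ref{rem:mult}). The Jacobi parameter
$\beta_1$ of $\mu_1$ is recalled in Section \ref{sec:transforms}.

\begin{theorem}\label{thm:mult}
Let $\mu_1,\mu_3$ be probability measures of mean one. Assume that $\mu_1$ is
supported on $[0,\infty)$ and has a finite third moment, and that
$\sigma_3^2<\infty$. Put
$$L=\max(24\sigma_1^2,4\beta_1),\qquad
K=\tfrac12\Big(L+\sqrt{L^2+5L\sigma_3^2}\Big).$$
\begin{enumerate}
\item For $z\in\C_K$, the map $S_z(w)=zh_1\big(w^2/(zh_3(w))\big)$ sends the
disc $D(z,\Im z/5)$ into itself. It has a unique fixed point $\omega_3(z)$
there, and all its orbits in the disc converge to $\omega_3(z)$.
\item The functions $\omega_3$ and
$\omega_1(z)=\omega_3(z)^2/(zh_3(\omega_3(z)))$ are analytic on $\C_K$, with
values in $\C^+$ and $\C\setminus[0,\infty)$ respectively.
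\item If $\mu_1\boxtimes\mu_2=\mu_3$, then
$F_2(z)=zF_3(\omega_3(z))/\omega_3(z)$ on $\C_K$.
\end{enumerate}
\end{theorem}

Finally, the additive argument carries over to distributions with values in a
unital $C^*$-algebra $B$, with no loss in the constant. The corresponding
result \cite[Theorem 1.5]{ATV} relies on the Earle--Hamilton theorem and
requires $\Im b>4\sqrt2\sigma_1$.

\begin{theorem}\label{thm:op}
Let $\mu_1,\mu_3$ be bounded $B$-valued distributions. Let $b\in B$ satisfy
$y:=\min\Spec\Im b>2\sqrt2\sigma_1$. Then $T_b(w)=b+h_1(w+F_3(w)-b)$ maps
$\Delta_b=\{w\in B:\Im w\ge\frac34\Im b\}$ into itself, and is a contraction
in norm with ratio $8\sigma_1^2/y^2$. If $\mu_1\boxplus\mu_2=\mu_3$ for a
bounded distribution $\mu_2$, its fixed point $\omega_3(b)$ satisfies
$F_2(b)=F_3(\omega_3(b))$.
\end{theorem}

We do not treat the operator valued multiplicative theorem of \cite{ATV}.

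Section 2 contains the estimates on transforms and the standard facts that we
quote. Section 3 deals with scalar deconvolution and Section 4 with the
operator valued case. The proof of Theorem \ref{thm:add} consists of Lemma
\ref{lem:h} and Section \ref{sec:add}.

\section{Preliminaries}

\subsection{Transforms}\label{sec:transforms}

The inequalities below are classical, and are usually derived from the
Nevanlinna representation or the Schwarz--Pick lemma. We get them directly from
the centered and normalized resolvent, a function that is also used in
\cite{BBH}.

\begin{lemma}\label{lem:h}
Let $\mu$ be a probability measure on $\R$, $h=h_\mu$ and $w\in\C^+$. Then
\begin{equation}\label{eq:hprime}
|h'(w)|\le\frac{-\Im h(w)}{\Im w},
\end{equation}
and in particular $\Im h(w)\le0$. If $\mu$ has mean $m$ and variance
$\sigma^2<\infty$, then
\begin{equation}\label{eq:hsize}
|h(w)-m|^2\le\sigma^2\,\frac{-\Im h(w)}{\Im w},\qquad\text{and hence}\qquad
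|h(w)-m|\le\frac{\sigma^2}{\Im w}.
\end{equation}
\end{lemma}

\begin{proof}
Write $F=F_\mu$, $G=G_\mu$ and $\xi(t)=F(w)/(w-t)-1$. We have
$\int\xi\,d\mu=0$, $\int(w-t)^{-2}d\mu=-G'(w)$ and
$\int|w-t|^{-2}d\mu=-\Im G(w)/\Im w$. Therefore
$$\int\xi^2d\mu=F'(w)-1=-h'(w),\qquad
\int|\xi|^2d\mu=\frac{\Im F(w)}{\Im w}-1=\frac{-\Im h(w)}{\Im w},$$
which gives \eqref{eq:hprime}. Next,
$\int(t-m)\xi\,d\mu=F(w)(wG(w)-1)-m=h(w)-m$. The Cauchy--Schwarz inequality
gives the first bound in \eqref{eq:hsize}. The second follows from
$-\Im h(w)\le|h(w)-m|$.
\end{proof}

The following representation is needed only for Theorem \ref{thm:mult}. If
$\sigma^2<\infty$, then
\begin{equation}\label{eq:nu}
h_\mu=m+\sigma^2G_\nu
\end{equation}
for a probability measure $\nu$ \cite[Proposition 2.2]{Maa}; we take
$\nu=\delta_0$ when $\sigma=0$. Suppose that $\mu$ is supported on
$[0,\infty)$. Then $h_\mu$ extends analytically to $\C\setminus[0,\infty)$ and
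is real on $(-\infty,0)$, so $\nu$ is supported on $[0,\infty)$ by Stieltjes
inversion. The Jacobi parameter $\beta_1$ of $\mu$ is the mean of $\nu$. It is
finite if $\mu$ has a third moment. Indeed, in that case
$h_\mu(-x)=m-\sigma^2/x+O(x^{-2})$, so
$\int\frac{xt}{x+t}\,d\nu(t)=x(1+xG_\nu(-x))$ stays bounded as $x\to+\infty$.

\subsection{Free convolutions}\label{sec:conv}

We recall the analytic definition of $\boxplus$ from \cite[Section 5]{BV}. For
any probability measure $\mu$ and all large $t$, the equation $F_\mu(w)=it$ has
exactly one solution in a truncated cone $\{|\Re w|<\Im w,\ \Im w>M\}$. This
solution is written $w=it+\phi_\mu(it)$. The Voiculescu transform
$\phi_\mu(it)$ is continuous in $t$, is $o(t)$ as $t\to\infty$, and determines
$\mu$. Free additive convolution is characterized by
$$\phi_{\mu_1\boxplus\mu_2}(it)=\phi_{\mu_1}(it)+\phi_{\mu_2}(it)
\qquad\text{for large }t.$$
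For Theorem \ref{thm:cauchy} we also use \cite[Proposition 5.2]{BV}: an
analytic map $F:\C^+\to\C^+$ with $F(iy)/(iy)\to1$ equals $F_\mu$ for some
probability measure $\mu$.

For $\boxtimes$ we use the same definition as \cite[Section 2.2]{ATV}, which
concerns measures of finite variance; see \cite{AHK} for arbitrary measures.
Means multiply under $\boxtimes$, so only measures of mean one will occur. For
such a measure, $\eta_\mu(s)=sh_\mu(1/s)$ has a continuous right inverse
$s\Sigma_\mu(s)$ at the points $s=1/(it)$ with $t$ large, and
$\Sigma_\mu(s)\to1$ as $t\to\infty$. Free multiplicative convolution is
characterized by $\Sigma_{\mu_1\boxtimes\mu_2}=\Sigma_{\mu_1}\Sigma_{\mu_2}$.

\subsection{The fixed point theorem}\label{sec:fixed}

Let $\Delta$ be a nonempty closed convex subset of a Banach space. Let $T$ be
analytic near $\Delta$, with $T(\Delta)\subset\Delta$ and $\|T'\|\le q<1$ on
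$\Delta$. Integration along segments shows that $T$ is $q$-Lipschitz on
$\Delta$. By Banach's theorem it has a unique fixed point $\omega\in\Delta$,
and
\begin{equation}\label{eq:banach}
\|T^{\circ n}(w)-\omega\|\le q^n\|w-\omega\|\le\frac{q^n}{1-q}\|T(w)-w\|,
\qquad w\in\Delta.
\end{equation}

\subsection{Operator-valued free probability}\label{sec:opprelim}

This subsection is used only in Section 4. A bounded $B$-valued distribution
$\mu$ is the distribution of a self-adjoint element $X$ of a unital
$C^*$-algebra $A\supset B$ with respect to a conditional expectation
$E:A\to B$; see \cite{PV}. Put $m=E[X]$ and $\sigma^2=\|E[(X-m)^2]\|$. We write
$v>0$ when $v$ is positive and invertible. For $w\in B$ with $\Im w>0$, put
$$G(w)=E[(w-X)^{-1}],\quad F(w)=G(w)^{-1},\quad h(w)=w-F(w),\quad
\tilde h(w)=w+F(w).$$
The $R$-transform of $\mu$ is a bounded analytic map $R_\mu$ on a neighborhood
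of $0$ in $B$. For invertible $a\in B$ with $\|a^{-1}\|$ small, it satisfies
\begin{equation}\label{eq:R}
F(a+R_\mu(a^{-1}))=a,\qquad F(a)+R_\mu(G(a))=a,
\end{equation}
and $R_{\mu_1\boxplus\mu_2}=R_{\mu_1}+R_{\mu_2}$ near $0$ \cite{Voi95}.

For $v>0$ and $d\in B$, let $\|d\|_v=\|v^{-1/2}dv^{-1/2}\|$. The
Cauchy--Schwarz inequality $\|E[ae]\|^2\le\|E[aa^*]\|\,\|E[e^*e]\|$ holds for
$a,e\in A$ \cite[Proposition 1.1]{La}. Applied to $av^{1/2}$ and $v^{-1/2}de$,
it gives
\begin{equation}\label{eq:CS}
\|E[ade]\|\le\|d\|_v\,\|E[ava^*]\|^{1/2}\,\|E[e^*ve]\|^{1/2}.
\end{equation}

The next lemma is the analogue of Lemma \ref{lem:h}. Its first bound can also
be read from the representation of $h$ in \cite{PV}. The other two are
Schwarz--Pick inequalities of the kind used by Belinschi \cite{Be}.

\begin{lemma}\label{lem:op}
Let $w,d,s\in B$, with $v=\Im w>0$ and $s>0$. Then $\Im h(w)\le0$, and
$$\|h(w)-m\|\le\sigma^2\|v^{-1}\|,\qquad
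\|h'(w)d\|\le\|\Im h(w)\|\,\|d\|_v,\qquad
\|\tilde h'(w)d\|_s\le\|\Im\tilde h(w)\|_s\,\|d\|_v.$$
\end{lemma}

\begin{proof}
Put $r=(w-X)^{-1}$, $\xi=rF(w)-1$ and $\tilde\xi=F(w)r-1$, so that
$E[\xi]=E[\tilde\xi]=0$. From $G'(w)d=-E[rdr]$, $r^*vr=rvr^*=-\Im r$ and
$Xr=wr-1$ we get
$$E[\tilde\xi d\xi]=-h'(w)d,\qquad
E[\xi^*v\xi]=E[\tilde\xi v\tilde\xi^*]=-\Im h(w),\qquad
E[(X-m)\xi]=h(w)-m.$$
Thus $\Im h(w)\le0$, and the second bound follows from \eqref{eq:CS}.
Cauchy--Schwarz for $(X-m)v^{-1/2}$ and $v^{1/2}\xi$ gives
$$\|h(w)-m\|^2\le\sigma^2\|v^{-1}\|\,\|\Im h(w)\|
\le\sigma^2\|v^{-1}\|\,\|h(w)-m\|,$$
which is the first bound. For the third, apply \eqref{eq:CS} to
$a=s^{-1/2}(\sqrt2+\tilde\xi)$ and $e=(\sqrt2+\xi)s^{-1/2}$. Since
$\tilde h(w)=2w-h(w)$, we have
\[E[ade]=s^{-1/2}\big(\tilde h'(w)d\big)s^{-1/2},\qquad
E[ava^*]=E[e^*ve]=s^{-1/2}\big(\Im\tilde h(w)\big)s^{-1/2}.\qedhere\]
\end{proof}

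\section{Deconvolution in the scalar case}

\subsection{Additive deconvolution}\label{sec:add}

Let $\mu_1,\mu_3$ and $c$ be as in Theorem \ref{thm:add}. For $z\in\C_c$, write
$y=\Im z$ and $\Delta_z=\{w:\Im w\ge3y/4\}$.

\begin{proposition}\label{prop:contraction}
The map $T_z$ sends $\Delta_z$ into itself, and $|T_z'|\le8\sigma_1^2/y^2<1$
on $\Delta_z$.
\end{proposition}

\begin{proof}
Let $w\in\Delta_z$ and $u=\tilde h_3(w)-z=2w-h_3(w)-z$. Since
$\Im h_3(w)\le0$,
\begin{equation}\label{eq:u}
\Im u=2\Im w-\Im h_3(w)-y\ge y/2.
\end{equation}
So $T_z(w)=z+h_1(u)$ is defined, and \eqref{eq:hsize} gives
\begin{equation}\label{eq:range}
|T_z(w)-z-m_1|=|h_1(u)-m_1|\le2\sigma_1^2/y<y/4.
\end{equation}
As $m_1$ is real, $T_z(w)\in\Delta_z$. Now apply \eqref{eq:hprime} to $\mu_1$
and to $\mu_3$:
$$|h_1'(u)|\le\frac{|h_1(u)-m_1|}{\Im u}\le\frac{2\sigma_1^2}{y\,\Im u},\qquad
|\tilde h_3'(w)|\le2-\frac{\Im h_3(w)}{\Im w}=\frac{\Im u+y}{\Im w}
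\le\frac{4\,\Im u}{y}.$$
The last step uses $y\le2\Im u$ and $\Im w\ge3y/4$. Multiplying the two bounds
gives $|T_z'(w)|\le8\sigma_1^2/y^2$.
\end{proof}

Let $\omega_3(z)$ be the fixed point of $T_z$ in $\Delta_z$, and set
$\omega_1(z)=\tilde h_3(\omega_3(z))-z$. The iterates
$z\mapsto T_z^{\circ n}(z)$ are analytic on $\C_c$. By \eqref{eq:banach} and
\eqref{eq:range} they converge locally uniformly to $\omega_3$. Hence
$\omega_3$ and $\omega_1$ are analytic.

\begin{proposition}\label{prop:identify}
For large $t$, the point $z_t=it+\phi_3(it)-\phi_1(it)$ lies in $\C_c$, and
$F_3(\omega_3(z_t))=it$.
\end{proposition}

\begin{proof}
Put $u=it+\phi_1(it)$ and $w=it+\phi_3(it)$, so that $F_1(u)=F_3(w)=it$. Both
$z_t$ and $w$ are $it+o(t)$, so $z_t\in\C_c$ and $w\in\Delta_{z_t}$ for large
$t$. Since $\tilde h_3(w)-z_t=u$, we have $T_{z_t}(w)=z_t+u-it=w$. By
uniqueness of the fixed point, $w=\omega_3(z_t)$.
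\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}]
Statement (4) is \eqref{eq:banach}, and (3) is the definition of $\omega_1$.
These two statements determine the pair, which proves uniqueness.

The inequalities in (1) are \eqref{eq:u} and $\omega_3(z)\in\Delta_z$. By
\eqref{eq:range}, $\omega_3(iy)=iy+O(1)$. Dominated convergence, with the bound
$4/3$, then gives
\begin{equation}\label{eq:limit}
\frac{iy}{F_3(\omega_3(iy))}=\int\frac{iy}{\omega_3(iy)-t}\,d\mu_3(t)
\longrightarrow1,
\end{equation}
and (3) gives $\omega_1(iy)/(iy)\to1$.

The fixed point equation reads $\omega_3=z+\omega_1-F_1(\omega_1)$. Together
with (3), it gives $F_1(\omega_1)=F_3(\omega_3)$. If $\mu_1\boxplus\mu_2=\mu_3$,
then $z_t=it+\phi_2(it)$, so $F_2(z_t)=it=F_3(\omega_3(z_t))$ by Proposition
\ref{prop:identify}. The analytic functions $F_2$ and $F_3\circ\omega_3$ thus
agree on the nonconstant continuous curve $t\mapsto z_t$, hence on all of
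$\C_c$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
The map $z\mapsto F_3(\omega_3(z+ic))$ is an analytic self-map of $\C^+$. By
\eqref{eq:limit} and Section \ref{sec:conv}, it equals $F_{\tilde\mu}$ for a
probability measure $\tilde\mu$. Proposition \ref{prop:identify} says that
$F_{\tilde\mu}(z_t-ic)=it$, and $z_t-ic=it+o(t)$. Hence
$\phi_{\tilde\mu}(it)=\phi_3(it)-\phi_1(it)-ic$ for large $t$. Since
$\phi_{\mathcal C_c}=-ic$, the claim follows.
\end{proof}

\begin{remark}\label{rem:sharp}
It is observed in \cite[Remark 3.2]{ATV} that the estimates used there cannot
give a constant below $2\sqrt2$. In fact the functions themselves may fail to
extend. Take $\mu_1=\frac12(\delta_{-\sigma_1}+\delta_{\sigma_1})$ with
$\sigma_1>0$, and $\mu_3=\delta_0$. Then
$T_z(w)=z+\sigma_1^2/(2w-z)$, and the fixed point equation becomes
$$(4\omega_3(z)-3z)^2=z^2+8\sigma_1^2.$$
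The right side has a simple zero at $z=ic$, so $\omega_3$ has no analytic
continuation to that point. Also $T_{iy}'(3iy/4)=8\sigma_1^2/y^2$, so the bound
of Proposition \ref{prop:contraction} is attained.
\end{remark}

\subsection{Multiplicative deconvolution}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $z\in\C_K$, $y=\Im z$ and $H=1+5\sigma_3^2/(4y)$. The condition $y>K$ means
that $LH<y$, so
\begin{equation}\label{eq:H}
\sigma_1^2H<y/24,\qquad\beta_1H<y/4.
\end{equation}
Let $|w-z|<y/5$, and put $g=h_3(w)$ and $p=w^2/z$. By Lemma \ref{lem:h},
$\Im g\le0$ and $|g|\le H$. Moreover $g\ne0$, because \eqref{eq:hsize} forces
$g=1$ when $g$ is real. From $p=z+2(w-z)+(w-z)^2/z$ we get
$\Im(p-tg)\ge\Im p\ge14y/25$ for every $t\ge0$. Also $|w|\ge4|z|/5$. Hence
$u=p/g$ satisfies
$$|u-t|\ge\frac{14y}{25H}\quad(t\ge0),\qquad
\Big|\frac zu\Big|=|g|\,\Big|\frac zw\Big|^2\le\frac{25H}{16}.$$
In particular $u\notin[0,\infty)$, and $S_z(w)=zh_1(u)$ is defined. By
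\eqref{eq:nu} for $\mu_1$ and by \eqref{eq:H},
$$|S_z(w)-z|
=\sigma_1^2\Big|\frac zu\Big|\,\Big|1+\int\frac{t\,d\nu(t)}{u-t}\Big|
\le\frac{25\sigma_1^2H}{16}\Big(1+\frac{25\beta_1H}{14y}\Big)
\le\frac{25}{16}\cdot\frac y{24}\cdot\frac{81}{56}<\frac{2y}{21}.$$
So $S_z$ maps $D(z,y/5)$ into the closed disc $\overline D(z,2y/21)$. On this
smaller disc, Cauchy's estimate for $S_z-z$ gives
$$|S_z'|\le\frac{2/21}{1/5-2/21}=\frac{10}{11}.$$
Section \ref{sec:fixed} now gives (1). It also shows that the analytic
functions $z\mapsto S_z^{\circ n}(z)$ converge locally uniformly, which gives
(2).

For (3), let $s=1/(it)$ with $t$ large, and define $u,z,w$ by
$$1/u=s\Sigma_1(s),\qquad 1/z=s\Sigma_2(s),\qquad 1/w=s\Sigma_3(s).$$
Then $h_1(u)=su$, $h_2(z)=sz$ and $h_3(w)=sw$, while
$\Sigma_3=\Sigma_1\Sigma_2$ reads $w=suz$. It follows that
$w^2/(zh_3(w))=u$ and $S_z(w)=suz=w$. Both $z$ and $w$ are $it+o(t)$, so
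$z\in\C_K$ and $w\in D(z,\Im z/5)$. Thus $w=\omega_3(z)$, and
$$F_2(z)/z=1-s=F_3(\omega_3(z))/\omega_3(z).$$
As $t$ varies, $z$ describes a nonconstant continuous curve, so this identity
extends to $\C_K$.
\end{proof}

\begin{remark}\label{rem:mult}
The bound on $K$ stated in \cite[Theorem 1.4]{ATV} is the larger of
$$12\sigma_1^2+\sqrt{180\sigma_1^4+72\sigma_1^2\sigma_3^2}\qquad\text{and}\qquad
R+\tfrac32\sqrt{R^2+4R\sigma_3^2},$$
for a constant $R\ge2\beta_1$. If $L=24\sigma_1^2$, our $K$ equals
$12\sigma_1^2+(144\sigma_1^4+30\sigma_1^2\sigma_3^2)^{1/2}$. If $L=4\beta_1$,
it is at most $R+(R^2+\frac52R\sigma_3^2)^{1/2}$. In both cases it is within
that bound.

The function $\omega_1$ is described there as taking values in $\C^+$, but this
can fail. Take $\mu_1=\delta_1$, and let $\mu_3$ be the two-point distribution
with $h_3(w)=1+1/(w+x)$. It has mean and variance one for every real $x$. Then
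$\omega_1(z)=z/h_3(z)$, and $\Im\omega_1(-x+iy)<0$ whenever $x>y^2$.
\end{remark}

\section{Deconvolution in the operator valued case}

We repeat the argument of Section \ref{sec:add}, with Lemma \ref{lem:op} in
place of Lemma \ref{lem:h}.

\begin{proof}[Proof of Theorem \ref{thm:op}]
The set $\Delta_b$ is closed and convex. Let $w\in\Delta_b$, and put
$u=\tilde h_3(w)-b$, $v=\Im w$ and $s=\Im u$. As in \eqref{eq:u},
$s\ge\frac12\Im b\ge y/2$. Hence
\begin{equation}\label{eq:oprange}
\|T_b(w)-b-m_1\|=\|h_1(u)-m_1\|\le2\sigma_1^2/y<y/4.
\end{equation}
This gives $\Im T_b(w)\ge\Im b-y/4\ge\frac34\Im b$, so $T_b(w)\in\Delta_b$.
Moreover $0\le\Im\tilde h_3(w)=s+\Im b\le3s$ and $v\ge3y/4$. For $d\in B$, the
chain rule and Lemma \ref{lem:op} give
$$\|T_b'(w)d\|\le\|\Im h_1(u)\|\,\|\Im\tilde h_3(w)\|_s\,\|d\|_v
\le\frac{2\sigma_1^2}{y}\cdot3\cdot\frac{4\|d\|}{3y}
=\frac{8\sigma_1^2}{y^2}\|d\|.$$
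Thus $T_b$ is a contraction of $\Delta_b$, and has a unique fixed point
$\omega_3(b)$ there.

By \eqref{eq:banach} and \eqref{eq:oprange}, the analytic functions
$\lambda\mapsto T_{b+\lambda}^{\circ n}(b+\lambda)$ converge locally uniformly
on the half-plane $\{\lambda\in\C:\Im\lambda>2\sqrt2\sigma_1-y\}$, which
contains $0$. So $\lambda\mapsto\omega_3(b+\lambda)$ is analytic there.

Suppose now that $\mu_1\boxplus\mu_2=\mu_3$. For large $t$, put $a=b+it$ and
$\zeta=F_2(a)$. By Lemma \ref{lem:op}, $\zeta=it+O(1)$. Put
$u=\zeta+R_1(\zeta^{-1})$ and $w=\zeta+R_3(\zeta^{-1})$. By \eqref{eq:R},
$$F_1(u)=F_3(w)=\zeta,\qquad a=\zeta+R_2(\zeta^{-1})=\zeta+w-u.$$
Hence $\tilde h_3(w)-a=u$ and $T_a(w)=a+u-\zeta=w$. Since $w=it+O(1)$ belongs
to $\Delta_a$, we get $w=\omega_3(a)$. Therefore
$F_2(b+\lambda)=F_3(\omega_3(b+\lambda))$ for $\lambda=it$ with $t$ large. By
the identity theorem this also holds at $\lambda=0$.
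\end{proof}

Remark \ref{rem:sharp}, with $B=\C$, shows that the constant $2\sqrt2$ in
Theorem \ref{thm:op} is optimal.

\end{document}
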